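\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{bm}
\usepackage{enumerate}

\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\Top}{\mathrm{T}}
\newcommand{\w}{\bm{\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Independent Components of Sparse Stochastic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary Gaussian process has independent coefficients in the Fourier basis. We ask which orthonormal basis takes over this role for a sparse process, the solution of $\Lop^n s=w$ on a $d$-dimensional lattice with $\alpha$-stable white noise $w$ and $1<\alpha<2$. Under a weak curvature condition on the symbol of $\Lop$, we prove that the least mutual information per coefficient, over all orthonormal bases, is $(\frac1\alpha-\frac12)(\frac{d+1}2\log Q+O(1))$, where $Q=n/\sqrt{2-\alpha}$. The lower bound comes from Fourier restriction theory, and it is matched by an explicit basis of wave packets fitted to the operator. For images with $\alpha>6/5$, we show that most elements of every nearly optimal basis are localized, bandpass, and oriented. When $Q$ is large, neither the Fourier basis nor an orthonormal wavelet basis with a fixed dilation is close to optimal.

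\vspace*{0.25cm}
\noindent
{\bf MSC classes:} 42C40, 42B15, 60G52, 94A17
\end{abstract}

\section{Introduction}\label{sec:intro}

Transform-domain methods for coding and denoising treat the coefficients of a signal one at a time, so they work best when these coefficients are nearly independent. Independent component analysis makes this goal precise by minimizing their mutual information \cite{comon}. For Gaussian signals the minimum is zero, and it is attained by the Karhunen--Lo\`eve basis. For natural images, numerical searches for sparse or independent components return filters that are localized, bandpass, and oriented \cite{bell,olshausen}. Our aim is to analyze this minimization for the basic non-Gaussian model, that of sparse stochastic processes \cite{unsertafti}, in which a shift-invariant operator $\Lop$ maps the signal to a heavy-tailed white noise $w$.

Khalidov, Unser, and Ward \cite{kuw} designed wavelets for this model. Their wavelets have the form $\psi=\Lop^*\phi$, so that a coefficient of the signal is a local average $\langle w,\phi\rangle$ of the noise. They also showed that the coefficients within a scale decorrelate when $\Lop$ is replaced by a high power $\Lop^n$. Pad and Unser \cite{padunser} then asked whether such wavelets are the independent components. For first-order autoregressive sequences driven by $\alpha$-stable noise with $\alpha<2$, they proved that operator-like wavelets outperform the cosine transform, and for $\alpha\le1$ they found numerically that the optimal basis looks like the wavelet basis. Other work concerns the decay of the coefficients in a given wavelet basis \cite{aziznejad,fuw}, or the least dependent basis for a single random spike \cite{benichou}. We are not aware of a published lower bound for sparse processes that covers all bases.

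We treat the range $1<\alpha<2$, which lies between the wavelet regime of \cite{padunser} and the Gaussian case, in every dimension and for operators of every order. As in \cite{padunser}, the signal lives on a large finite lattice. Our main result is that the least mutual information per coefficient of the solution of $\Lop^ns=w$ is
\begin{equation}\label{eq:main}
\Big(\frac1\alpha-\frac12\Big)\Big(\frac{d+1}{2}\log Q+O(1)\Big),
\qquad Q:=\frac{n}{\sqrt{2-\alpha}}.
\end{equation}
The term $O(1)$ is uniform in $n$, and it stays bounded as $\alpha\to2$. The number $Q$ is the quality factor of the filters that achieve \eqref{eq:main}. Their spectra are plates of thickness $1/Q$ and width $1/\sqrt Q$, tangent to the level sets of $\abs{\widehat L}$. In two dimensions, and for $\alpha>6/5$, we prove that concentration on such plates is forced on every nearly optimal basis. Oriented filters therefore emerge even when $\Lop$ is the Laplacian. Orientation is usually attributed to the edges in images \cite{donohoflesia}; in this model it is caused by the curvature of the symbol.

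The proofs rest on a link with Fourier restriction. Our basis functions are the Knapp examples for the Stein--Tomas theorem \cite{stein,tomas}, and they are related to brushlets \cite{brushlets} and wave atoms \cite{demanet}. The lower bound uses Stein's method of analytic families, with complex powers of a resolvent as in \cite{krs}. From it we derive an interpolation inequality that holds for all $1\le\alpha<2$, including exponents outside the Stein--Tomas range, and whose constant is accurate as $\alpha\to2$. Hadamard's inequality turns this into a statement about bases.

Section \ref{sec:prelim} describes the model and the criterion. The lower bound is proved in Section \ref{sec:lower}, and the matching bases are built in Section \ref{sec:upper}. Section \ref{sec:structure} determines the shape of nearly optimal bases. Section \ref{sec:discussion} contains a comparison with Fourier and wavelet bases, examples, and an extension to noises that are not stable. An oscillatory integral estimate is proved in the appendix.

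\section{Preliminaries}\label{sec:prelim}

Signals are functions on $\Z_N^d=(\Z/N\Z)^d$, where $N$ is a power of two, and $\norm{\cdot}_q$ is the norm of $\ell_q(\Z_N^d)$. Bases are real. The Fourier transform $\widehat f(\w)=\sum_{\bm k}f(\bm k)e^{-i\w\cdot\bm k}$ is defined on the grid $\Omega_N=(2\pi/N)\Z_N^d$ in the torus $\mathbb T^d=[0,2\pi)^d$. We write $\abs{E}$ for Lebesgue measure, normalized by $\abs{\mathbb T^d}=1$, and $\Top[m]$ for the Fourier multiplier operator with symbol $m$. The spectral measure $\nu_f$ gives mass $N^{-d}\abs{\widehat f(\w)}^2$ to each $\w\in\Omega_N$, so that $\langle\Top[m]f,f\rangle=\int m\rmd\nu_f$.

For a smooth real function $p$, let
\[
\mathcal K[p]:=\det\begin{pmatrix}\nabla^2p&\nabla p\\ \nabla p^T&0\end{pmatrix}.
\]
Up to sign, this is $\abs{\nabla p}^{d+1}$ times the Gaussian curvature of the level set of $p$.

\begin{definition}\label{def:admis}
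Let $\Lop$ have a $2\pi$-periodic symbol with $\widehat L(-\w)=\widehat L(\w)^*$. We call $\Lop$ admissible if
\begin{enumerate}
\item $p:=\abs{\widehat L}^2$ is real analytic;
\item $\mathcal K[p]$ is not identically zero.
\end{enumerate}
\end{definition}

The symbol may vanish, and curvature is required at only one point. For $d=1$, the second condition says that $p$ is not constant. We fix an admissible operator. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\Lop$. The phrase ``for large $N$'' means for $N\ge N_0$, where $N_0$ may depend on $n$, $\alpha$, and the other fixed parameters.

Put $u:=\log\abs{\widehat L}$ and $g:=c_0\,p\,\mathcal K[p]^2$, with $c_0>0$ chosen so that $0\le g\le1$. The function $g$ measures how far a frequency is from being degenerate. Since $\mathcal K[u]=(2p)^{-d-1}\mathcal K[p]$ and $\abs{\mathcal K[p]}\le C\abs{\nabla p}^2$, we have, wherever $p>0$,
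\begin{equation}\label{eq:u}
\abs{\partial^{\bm m}u}\le C_{\bm m}p^{-\abs{\bm m}}\le C_{\bm m}'g^{-\abs{\bm m}}\quad(\bm m\ne\bm 0),
\qquad \abs{\nabla u}\ge cg,\qquad \abs{\mathcal K[u]}\ge cg .
\end{equation}
Both $g$ and $p$ are analytic and not identically zero, so the Weierstrass preparation theorem gives the standard bound
\begin{equation}\label{eq:sublevel}
\abs{\{g\le\epsilon\}}+\abs{\{p\le\epsilon\}}\le C\epsilon^{c},\qquad\epsilon>0.
\end{equation}
In particular, $\log g$ is integrable.

We now specify the stochastic model. The noise $w$ has independent entries with characteristic function $e^{-\abs{\xi}^\alpha}$, where $1\le\alpha<2$. For an integer $n\ge1$, the signal $s$ is the solution of
\[
\Lop^ns=w\quad\text{on }\Z_N^d .
\]
At grid points where the symbol vanishes we replace it by $1$, and we set $u=0$ there. The functions $p$ and $g$ are not modified.

\begin{definition}
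Let $\Psi=\{\psi_j\}$ be a basis of $\ell_2(\Z_N^d)$, let $Y_j=\langle s,\psi_j\rangle$, and let $h$ denote differential entropy. The mutual information per coefficient is
\[
\I(\Psi):=N^{-d}\Big(\sum_jh(Y_j)-h(Y_1,\dots,Y_{N^d})\Big).
\]
Its infimum over all orthonormal bases is denoted by $\I_N^*$.
\end{definition}

Every basis function can be written in the operator-like form $\psi_j=(\Lop^n)^*\phi_j$. Then $Y_j=\langle w,\phi_j\rangle$ has the law of $\norm{\phi_j}_\alpha w(\bm 0)$, and the change of variables formula for entropy gives, as in \cite{padunser},
\begin{equation}\label{eq:mi}
N^d\,\I(\Psi)=\sum_j\log\norm{\phi_j}_\alpha+n\sum_{\w\in\Omega_N}u(\w)-\log\abs{\det\Psi}.
\end{equation}
Note that $\mathbb E\log\abs{Y_j}$ differs from $\log\norm{\phi_j}_\alpha$ by a constant. Hence the least dependent orthonormal basis is also the sparsest one, when sparsity is measured by $\mathbb E\sum_j\log\abs{Y_j}$.

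The phase of $\widehat L^n$ defines an orthogonal, shift-invariant operator. Absorbing it into the basis changes neither $\phi_j$, nor $\nu_{\psi_j}$, nor the Gram matrix. We may therefore assume that $\widehat L\ge0$, and from now on $\phi$ and $\psi$ are related by $\psi=\Top[e^{nu}]\phi$. With this convention, $n$ may be any real number with $n\ge1$. For an orthonormal basis, $\sum_j\nu_{\psi_j}$ is the counting measure on $\Omega_N$, so \eqref{eq:mi} becomes
\begin{equation}\label{eq:J}
\I(\Psi)=N^{-d}\sum_jJ(\psi_j),\qquad J(\psi):=\log\norm{\phi}_\alpha+n\int u\rmd\nu_\psi .
\end{equation}
For a unit vector $\psi$, the cost $J(\psi)$ is the sum of two nonnegative terms:
\begin{equation}\label{eq:split}
J(\psi)=\log\frac{\norm\phi_\alpha}{\norm\phi_2}+\frac12\log\int e^{-2n(u-t)}\rmd\nu_\psi,\qquad t=\int u\rmd\nu_\psi .
\end{equation}
The first favors localization in space. The second favors localization near a level set of the symbol.

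Throughout, $\alpha'$ is the conjugate exponent of $\alpha$, and
\[
\theta:=\frac2\alpha-1,\qquad\kappa:=\frac{d+1}2,\qquad\ell:=\sqrt{2-\alpha},\qquad Q:=\frac n\ell .
\]
Thus $0<\theta\le1$, $\theta\le\ell^2\le\min(1,2\theta)$, and $Q\ge n\ge1$.

\section{A Lower Bound for Arbitrary Bases}\label{sec:lower}

Fix a large exponent $A\ge\kappa$. To suppress the degenerate frequencies, we use the weight
\[
\chi:=\Big(\frac{g+Q^{-1}}2\Big)^A\in(0,1].
\]
Since $\log\chi$ is continuous and $\log g$ is integrable, we have for large $N$
\begin{equation}\label{eq:chi}
N^{-d}\sum_{\w\in\Omega_N}\log\frac1{\chi(\w)}\le C .
\end{equation}
For $t\in\R$ and $z\in\mathbb C$, define, with the principal branch of the power,
\[
\mu_{z,t}:=\chi^z\big(1+iQ(u-t)\big)^{-\kappa z},\qquad
W_t:=\abs{\mu_{1,t}}=\chi\,\big(1+Q^2(u-t)^2\big)^{-\kappa/2}.
\]
Curvature enters through the following kernel estimate.

\begin{proposition}\label{pr:kernel}
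If $A$ is large enough in terms of $\Lop$, then for large $N$ and all $t,\tau\in\R$,
\[
\norm{\Top[\mu_{1+i\tau,t}]}_{\ell_1\to\ell_\infty}\le Ce^{C\abs\tau}Q^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Write $z=1+i\tau$. Let $\sigma$ be a smooth cutoff that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and let $\zeta(r)=\sigma(r)-\sigma(2r)$. If $2^{j_0}\le Q<2^{j_0+1}$, then
\[
1=\sigma(2^{j_0}g)+\sum_{0\le j<j_0}\zeta(2^jg).
\]
On the support of the first term, $g\le4/Q$, so $\abs{\mu_{z,t}}\le Ce^{C\abs\tau}Q^{-A}$. The kernel of this part obeys the same bound.

The remaining part $\widetilde\mu$ is smooth on $\mathbb T^d$. Its derivatives up to order $d+1$ are at most $C_Qe^{C\abs\tau}$, uniformly in $t$. Its kernel on $\Z_N^d$ is the $N$-periodization of its kernel on $\Z^d$, and all terms of the periodization but one contribute a total of at most $C_Qe^{C\abs\tau}N^{-d-1}$. It is therefore enough to bound $\int_{\mathbb T^d}\widetilde\mu\,e^{i\bm k\cdot\w}\rmd\w$ for $\bm k\in\Z^d$.

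We insert the formula
\[
\big(1+iQ(u-t)\big)^{-\kappa z}=\frac{Q^{-\kappa z}}{\Gamma(\kappa z)}\int_0^\infty r^{\kappa z-1}e^{-r/Q}e^{-ir(u-t)}\rmd r,
\]
in which the factor before the integral has modulus at most $Ce^{C\abs\tau}Q^{-\kappa}$. We split the integral using $1=\sigma(r)+\sum_{l\ge1}\zeta(2^{-l}r)$. For a given $j$, the part with $\sigma(r)$ contributes at most $C2^{-Aj}$. With $R=2^l$, each other part contributes
\begin{equation}\label{eq:piece}
R^{\kappa}\Big|\iint e^{iR\Phi(\w,r)}\,\chi^z\zeta(2^jg)\;r^{\kappa z-1}e^{-Rr/Q}\zeta(r)\rmd\w\rmd r\Big|,
\end{equation}
where $\Phi(\w,r)=\bm k\cdot\w/R-r(u(\w)-t)$. The Hessian of $\Phi$ in the $d+1=2\kappa$ variables $(\w,r)$ has determinant $\pm r^{d-1}\mathcal K[u]$. On the support of the amplitude, both $g$ and $g+Q^{-1}$ are comparable to $2^{-j}$. We apply a fixed partition of unity on the torus, and then \eqref{eq:u} and Proposition \ref{pr:phase}(ii). This bounds \eqref{eq:piece} by
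\[
C_A(1+\abs\tau)^{C_1}2^{(C_1-A)j},
\]
where $C_1$ does not depend on $A$.

Moreover, $\abs{\nabla_{\w}\Phi}\ge c2^{-j}$ unless $c2^{-j}\le\abs{\bm k}/R\le C2^j$. Hence, for all but $C(j+1)$ values of $l$, Proposition \ref{pr:phase}(i) gives the same bound with an additional factor $2^{-l}$. The sum over $l$ and $j$ converges when $A>C_1$.
\end{proof}

We fix such an $A$. We shall use Stein's interpolation theorem \cite[Chapter V]{steinweiss} in the following form. If a bounded analytic family of matrices on the strip $0\le\re z\le1$ has $\ell_{p_k}\to\ell_{q_k}$ norm at most $M_k$ on $\re z=k$ for $k=0,1$, then at $z\in(0,1)$ its norm between the interpolated spaces is at most $M_0^{1-z}M_1^z$. The same statement holds for vector-valued functions.

\begin{lemma}\label{lem:interp}
For large $N$, the following hold for all $t$ and $f$.
\begin{enumerate}[(i)]
\item $\abs{\int\mu_{\theta,t}\rmd\nu_f}\le CQ^{-\kappa\theta}\norm f_\alpha^2$.
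\item If $0<\vartheta\le\theta_1<1/\kappa$ and $q=2/(1-\vartheta)$, then
\[
\norm{\Top[W_t^{\vartheta/2}]}_{\ell_{q'}\to\ell_2}=\norm{\Top[W_t^{\vartheta/2}]}_{\ell_2\to\ell_q}\le(C_{\theta_1}Q^{-\kappa})^{\vartheta/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\abs{\mu_{i\tau,t}}\le e^{\pi\kappa\abs\tau/2}$. Interpolating the family $e^{z^2}\Top[\mu_{z,t}]$ between this $\ell_2$ bound and Proposition \ref{pr:kernel} gives
\[
\norm{\Top[\mu_{\vartheta,t}]}_{\ell_{q'}\to\ell_q}\le CQ^{-\kappa\vartheta},\qquad0<\vartheta\le1,\quad q=2/(1-\vartheta).
\]
The choice $\vartheta=\theta$ proves (i).

Since $\kappa\theta_1<1$, we have $\re\mu_{\theta_1,t}\ge\cos(\pi\kappa\theta_1/2)\,W_t^{\theta_1}>0$. This proves (ii) for $\vartheta=\theta_1$. For smaller $\vartheta$, interpolate the family $\Top[W_t^{z\theta_1/2}]$. Imaginary powers of $W_t$ are unimodular, so $M_0=1$ and $M_1=(C_{\theta_1}Q^{-\kappa})^{\theta_1/2}$.
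\end{proof}

The next lemma is the main analytic step. For $\theta>1/\kappa$, the real part of $\mu_{\theta,t}$ changes sign. We arrange for the negative part to lie where the symbol is large, so that the norm of $\Lop^n\phi$ absorbs it.

\begin{lemma}\label{lem:gn}
For large $N$, every $\phi$ and $\psi=\Top[e^{nu}]\phi$ satisfy
\begin{equation}\label{eq:gn}
\int\chi^\theta e^{-nu}\rmd\nu_\psi=\int\chi^\theta e^{nu}\rmd\nu_\phi\le(CQ^{-\kappa})^{\theta/2}\norm\phi_\alpha\norm\psi_2 .
\end{equation}
\end{lemma}

\begin{proof}
We construct a real function $m$ such that, for all real $x$ and $b$,
\begin{equation}\label{eq:majorant}
m(x)\ge2e^x-e^{2x},\qquad\int\chi^\theta m(nu-b)\rmd\nu_\phi\le\Theta^2\norm\phi_\alpha^2,
\end{equation}
where $\Theta=(CQ^{-\kappa})^{\theta/2}$. Since $\chi\le1$, these two properties imply
\[
2e^{-b}\int\chi^\theta e^{nu}\rmd\nu_\phi\le\Theta^2\norm\phi_\alpha^2+e^{-2b}\norm\psi_2^2,
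\]
and the choice $e^{-b}=\Theta\norm\phi_\alpha/\norm\psi_2$ gives \eqref{eq:gn}. Put $a=\kappa\theta$, and note that $2e^x-e^{2x}\le0$ for $x\ge\log2$.

\emph{Case 1: $a\le1/2$.} Let $m(x)=e^{K\theta}(1+x^2/\ell^2)^{-a/2}$. Then $\chi^\theta m(nu-b)=e^{K\theta}W_{b/n}^\theta$, so the second property follows from Lemma \ref{lem:interp}(ii) with $\theta_1=1/(2\kappa)$. For the first property, recall that $\ell^2\ge\theta$. There is an $x_1>0$, depending only on $d$, such that for $x\le-x_1$
\[
\frac a2\log\Big(1+\frac{x^2}{\ell^2}\Big)\le\frac{\kappa\theta}2\log\frac1\theta+\frac14\log(1+x^2)\le\abs x-\log2 .
\]
Hence $m(x)\ge2e^x$ there. For $-x_1\le x<\log2$, we have $\log(2e^x-e^{2x})\le-(1-e^x)^2\le-cx^2$, while
\[
\frac a2\log\Big(1+\frac{x^2}{\ell^2}\Big)\le\frac{a\abs x}\ell\le\kappa\sqrt\theta\,\abs x\le cx^2+\frac{\kappa^2\theta}{4c}.
\]
It suffices to take $K=\kappa^2/(4c)$.

\emph{Case 2: $1/2<a\le\kappa$.} Now $\theta$ and $\ell$ are bounded below. For constants $K>0$ and $x_0\ge\kappa+1$, let
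\[
m(x)=Kx_0^\kappa\,\re\,(x_0-x+i\ell)^{-a}.
\]
Since $(x_0-x+i\ell)^{-a}=\ell^{-a}e^{-i\pi a/2}(1+i(x-x_0)/\ell)^{-a}$, the second property follows from Lemma \ref{lem:interp}(i). If $x\le x_0-\kappa$, then $0<a\arg(x_0-x+i\ell)\le1$, so
\[
m(x)\ge\tfrac12Kx_0^\kappa\,(x_0+1+\abs x)^{-\kappa}\ge2^{-\kappa-1}K(1+\abs x)^{-\kappa}.
\]
Choose $K$ so that the last expression exceeds $2e^x$ for all $x\le\log2$. The first property then holds for $x\le x_0-\kappa$. For $x\ge x_0-\kappa$, we have $m(x)\ge-Kx_0^\kappa\ell^{-\kappa}$, which exceeds $2e^x-e^{2x}$ once $x_0$ is large enough in terms of $d$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $\Lop$ be admissible, $1\le\alpha<2$, and $n\ge1$. For large $N$, every basis $\Psi$ of unit vectors satisfies
\[
\I(\Psi)\ge\Big(\frac1\alpha-\frac12\Big)\Big(\frac{d+1}2\log Q-C\Big)+N^{-d}\log\abs{\det\Psi},
\]
where $C$ depends only on $\Lop$.
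\end{theorem}

\begin{proof}
The matrix with entries $\langle\Top[\chi^\theta e^{-nu}]\psi_j,\psi_k\rangle$ is positive definite, so its determinant is at most the product of its diagonal entries. By Lemma \ref{lem:gn},
\[
\abs{\det\Psi}^2\prod_{\w\in\Omega_N}\chi(\w)^\theta e^{-nu(\w)}\le\prod_j(CQ^{-\kappa})^{\theta/2}\norm{\phi_j}_\alpha .
\]
Take logarithms, and apply \eqref{eq:mi} and \eqref{eq:chi}.
\end{proof}

The determinant term vanishes for orthonormal bases. It is at least $\frac12\log A_0$ for a Riesz basis whose Gram matrix is bounded below by $A_0$. Some such term is needed, since the shifts of $(\Lop^n)^*\delta$ give independent coefficients.

\section{Operator-Like Wave Packets}\label{sec:upper}

We now construct orthonormal bases that match Theorem \ref{th:lower}. In this section $\alpha\ge\alpha_0>1$, and constants may also depend on $\alpha_0$. By \eqref{eq:split}, we should cut the frequency domain into pieces that are as large as possible, subject to $u$ varying by about $1/Q$ on each. To obtain real functions, we work in the half $H=(0,\pi)\times[0,2\pi)^{d-1}$ of the torus. A length is called dyadic if it has the form $2\pi2^{-j}$ and is at least $2\pi/N$. Dyadic cubes are half-open.

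\begin{definition}
A cell is a subset of $H$ that, after a permutation of the coordinates, has the form
\[
\cell=\{(\w',\omega_d):\ \w'\in U',\ 0\le\omega_d-\Lambda(\w')<\delta\},
\]
where $U'\subset\R^{d-1}$ is a dyadic cube of side $\rho$, the function $\Lambda$ is affine, and $\delta$ is dyadic. Write $\cell=\w_0+\mathbf M[0,1)^d$ with a matrix $\mathbf M$. The cell is adapted if the function
\[
\bm y\mapsto Q\big(u(\w_0+\mathbf M\bm y)-u(\w_0)\big)
\]
is smooth on $[-1,2]^d$ and its derivatives up to order $d+1$ are bounded there by $C_0$.
\end{definition}

Here $C_0$ is a constant, depending only on $\Lop$, that is fixed by the proof of Lemma \ref{lem:tiling}.

\begin{lemma}\label{lem:cell}
An adapted cell $\cell$ contains $N^d\abs\cell$ grid points. The real functions with spectrum in $\cell\cup(-\cell)$ have an orthonormal basis whose elements satisfy
\begin{equation}\label{eq:cellcost}
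J(\psi)\le\frac\theta2\Big(\log\frac1{\abs\cell}+C\Big).
\end{equation}
\end{lemma}

\begin{proof}
The cell is a fundamental domain of the lattice $\rho\Z^{d-1}\times\delta\Z$, which is contained in $(2\pi/N)\Z^d$. Its grid points therefore represent the quotient of these two lattices, which has $N^d\abs\cell$ elements. Let $f$ be given by $\widehat f=\abs\cell^{-1/2}\mathbf 1_\cell$. By orthogonality of characters, the shifts of $f$ along $(2\pi/\rho)\Z^{d-1}\times(2\pi/\delta)\Z$ form an orthonormal basis of the functions with spectrum in $\cell$. Since $\cell$ and $-\cell$ are disjoint on the torus, the shifts of $\sqrt2\re f$ and $\sqrt2\im f$ form the required real basis.

Let $\psi$ be one of these functions. Because $u$ is even, $nu$ varies by at most $Cn/Q=C\ell$ on the support of $\nu_\psi$. The function $n(u-t)$ in \eqref{eq:split} has mean zero, so the second term of \eqref{eq:split} is at most $C\ell^2\le C\theta$.

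For the first term, let $\sigma$ be a fixed smooth function, supported in $(-1,2)^d$ and equal to $1$ on $[0,1]^d$. Set
\[
F(\bm x)=N^{-d}\sum_{\w\in(2\pi/N)\Z^d}\sigma\big(\mathbf M^{-1}(\w-\w_0)\big)\,e^{-n(u(\w)-u(\w_0))}e^{i\w\cdot\bm x},\qquad\bm x\in\R^d .
\]
Counting terms gives $\abs F\le C\abs\cell$. Since the cell is adapted and $n\le Q$, Poisson summation shows that $F$ is the $N$-periodization of a function bounded by $C\abs\cell(1+\abs{\mathbf M^T\bm x})^{-d-1}$. Thus the norm of $F$ in $L_1([0,N]^d)$ is at most $C$, and its norm in $L_{\alpha_0}([0,N]^d)$ is at most $C\abs\cell^{1-1/\alpha_0}$.

Restricting a trigonometric polynomial to the frequencies in a half-space is bounded on $L_{\alpha_0}([0,N]^d)$, with a norm that depends only on $\alpha_0$. This is the theorem of M.~Riesz, transferred to the torus by de Leeuw's theorem \cite{deleeuw}; a small translation of the half-space keeps its boundary off the lattice. After $2d$ such restrictions, $F$ becomes a polynomial $F_0$ with spectrum in $\cell$, whose samples are
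\[
F_0|_{\Z_N^d}=\abs\cell^{1/2}e^{nu(\w_0)}\,\Top[e^{-nu}]f .
\]
We have $F_0=F_0*V$ for a fixed Schwartz function $V$ whose Fourier transform is $1$ on $[0,2\pi]^d$. Hence the $\ell_{\alpha_0}$ norm of these samples is at most $C$ times the $L_{\alpha_0}$ norm of $F_0$. Since $e^{nu(\w_0)}\norm\phi_2\ge c$, we obtain
\[
\norm\phi_{\alpha_0}\le C\abs\cell^{1/2-1/\alpha_0}\norm\phi_2 .
\]
H\"older's inequality between $\ell_{\alpha_0}$ and $\ell_2$ now gives $\norm\phi_\alpha\le(C/\abs\cell)^{\theta/2}\norm\phi_2$.
\end{proof}

A single grid point is assigned the volume $N^{-d}$. The corresponding sine and cosine also satisfy \eqref{eq:cellcost}, because for them $J(\psi)=\log\norm\psi_\alpha\le\frac\theta2\log N^d$.

\begin{lemma}\label{lem:tiling}
For large $N$, the grid points of $H$ can be partitioned by adapted cells and single points in such a way that
\[
\sum_\cell\abs\cell\log\frac1{\abs\cell}\le\frac\kappa2\log Q+C .
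\]
\end{lemma}

\begin{proof}
We first place plates along the level sets of $u$, and then fill the rest with cubes.

\emph{Step 1.} This step is skipped if $Q$ is smaller than a suitable constant. Consider the dyadic cubes $U\subset H$ of a fixed side comparable to $Q^{-1/4}$. Let $\gamma=\gamma_U$ be the value of $g$ at the center of $U$, and keep $U$ if $\gamma\ge Q^{-1/20}$. By \eqref{eq:sublevel}, the cubes kept cover $H$ up to a set of measure $CQ^{-c}$.

On the triple of a kept cube, $g$ is comparable to $\gamma$. By \eqref{eq:u}, $\nabla u$ varies there by at most $C\gamma^{-2}Q^{-1/4}$, which is much smaller than $\abs{\nabla u}$. After a permutation of the coordinates, we may assume that $\abs{\partial_du}\ge c\abs{\nabla u}$ on the triple. The slope $\bm\beta=-\nabla'u/\partial_du$ of the level sets is then bounded by $C$, and its Lipschitz constant is at most $C\gamma^{-3}$. Choose dyadic lengths $\rho$ and $\delta$ comparable to $\gamma Q^{-1/2}$ and $\gamma Q^{-1}$, respectively.

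Divide $U$ into vertical columns over dyadic cubes $U'$ of side $\rho$. In a column whose base has center $\bm b$, mark heights $h_i$ with spacing $\rho$, and put
\[
\Lambda_i(\w')=h_i+\bm\beta(\bm b,h_i)\cdot(\w'-\bm b).
\]
On $U'$ we have $\Lambda_{i+1}-\Lambda_i=\rho\,(1+O(\gamma^{-3}\rho))$. Whenever the layer between these two graphs lies in $U$, we stack in it as many cells of thickness $\delta$, parallel to the graph of $\Lambda_i$, as will fit. These are the plates. The fraction of $U$ that they leave uncovered is at most
\[
C\big(\rho Q^{1/4}+\gamma^{-3}\rho+\delta/\rho\big)\le CQ^{-1/4}.
\]

We check that the plates are adapted. The derivative of $u$ along a long edge vanishes at $(\bm b,h_i)$, and the tripled plate lies within distance $C\rho$ of this point. In the variable $\bm y$, the first derivatives of $Qu$ are therefore at most $CQ\rho^2\gamma^{-2}$ along the long edges and $CQ\delta\gamma^{-1}$ along the short edge. The derivatives of order $k\ge2$ are at most $CQ(\rho/\gamma)^k$. All of these are bounded by a constant.

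The volume of a plate in $U$ is comparable to $\gamma_U^dQ^{-\kappa}$. There are thus at most $CQ^C$ plates, and their contribution to the sum is at most
\[
\sum_U\abs U\Big(\kappa\log Q+d\log\frac1{\gamma_U}+C\Big)\le\frac\kappa2\log Q+C,
\]
because $\abs H=1/2$ and $\log g$ is integrable.

\emph{Step 2.} At most $CQ^{-c}N^d$ grid points of $H$ remain. Call a dyadic cube of side $r$ free if it lies in $H$, meets no plate, and satisfies $p\ge Qr$ on its triple. By \eqref{eq:u}, free cubes are adapted. We add the maximal free cubes to the partition, and we treat each grid point still uncovered as a piece of side $2\pi/N$.

Suppose that one of the remaining points belongs to a piece of side at most $r=2\pi2^{-j}$, where $1\le j\le\log_2N$. The dyadic cube of side $2r$ that contains it is not free. So either the point lies within $Cr$ of the boundary of $H$ or of a plate, or $p\le CQr$ at the point. Since $p$ is Lipschitz and $r\ge2\pi/N$, the bound \eqref{eq:sublevel} shows that there are at most $CQ^C2^{-cj}N^d$ such points. The contribution of this step is therefore at most
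\[
C\sum_{j\ge1}\min\big(Q^{-c},\,Q^C2^{-cj}\big)\le CQ^{-c}(1+\log Q)\le C .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
Let $\Lop$ be admissible and $1<\alpha_0<2$. There is a constant $C$, depending only on $\Lop$ and $\alpha_0$, such that for all $\alpha_0\le\alpha<2$, all $n\ge1$, and all large $N$,
\[
\Big|\,\I_N^*-\Big(\frac1\alpha-\frac12\Big)\frac{d+1}2\log\frac n{\sqrt{2-\alpha}}\,\Big|\le C\Big(\frac1\alpha-\frac12\Big).
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{th:lower}. For the upper bound, combine the bases associated with the pieces of Lemma \ref{lem:tiling}. Complete them with the $2N^{d-1}$ real Fourier vectors for which $\omega_1\in\{0,\pi\}$. A piece $\cell$ supplies $2N^d\abs\cell$ vectors, so \eqref{eq:J} and \eqref{eq:cellcost} give
\[
\I(\Psi)\le\theta\sum_\cell\abs\cell\Big(\log\frac1{\abs\cell}+C\Big)+\frac{\theta d\log N}N\le\frac\theta2(\kappa\log Q+C).\qedhere
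\]
\end{proof}

\section{Localization and Orientation of the Components}\label{sec:structure}

Theorem \ref{th:main} gives the value of the minimum, but it does not yet tell us what a minimizer looks like. We now show that the main features of our construction are shared by all nearly optimal bases. We measure spatial extent by
\[
\vol_\alpha(\phi):=\big(\norm\phi_\alpha/\norm\phi_2\big)^{2/\theta}.
\]
This is the size of the support when $\abs\phi$ is constant on its support. In general it is the exponential of a R\'enyi entropy of $\abs\phi^2/\norm\phi_2^2$, and it counts the noise samples that effectively enter the coefficient.

To measure orientation when $d=2$, we fix a partition of the torus into congruent squares with side between $Q^{-1/2}/2$ and $Q^{-1/2}$, which we call sectors. A level curve of unit length passes through about $\sqrt Q$ sectors. The following lemma says that the restriction estimate improves for a function that is spread over many of them. Its proof is Fefferman's $L_4$ argument \cite{fefferman}; refinements of this kind were studied in \cite{mvv}.

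\begin{lemma}\label{lem:l4}
Let $d=2$, $2<q<6$, and $0<\epsilon<1$. Suppose that $Q\ge C_\epsilon$ and that $N$ is large. Let $\norm f_2\le1$, and suppose that $\nu_f$ is supported in
\[
S_{\epsilon,t}:=\{g\ge\epsilon,\ \abs{u-t}\le(\epsilon Q)^{-1}\}
\]
for some $t$ and gives mass at most $\beta\le1$ to every sector. Then
\[
\norm f_q\le C_{\epsilon,q}\,\beta^{c_q}\,Q^{-\kappa(1/2-1/q)},\qquad c_q>0 .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\epsilon$ and $q$. On $S_{\epsilon,t}$ we have $W_t\ge c$, so Lemma \ref{lem:interp}(ii) gives the estimate without the factor $\beta^{c_q}$ for every exponent in $[2,6)$. By H\"older's inequality, it is enough to treat $q=4$.

After splitting $f$ into boundedly many parts, we may assume that its spectrum $S$ lies in a small disc. By \eqref{eq:u} and the implicit function theorem, we may also assume that $S$ lies within vertical distance $C/Q$ of a graph $\omega_2=\Gamma(\omega_1)$ over an interval, where $\abs{\Gamma'}\le C$ and $\abs{\Gamma''}\ge c$. Let $r(\bm\xi)$ be the number of ways to write $\bm\xi$ as a sum of two points of $S$. Parseval's identity for $f^2$ and the Cauchy--Schwarz inequality give
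\[
\norm f_4^4\le\iint N^{-2}r(\w+\widetilde\w)\rmd\nu_f(\w)\rmd\nu_f(\widetilde\w).
\]

Write the first coordinates of $\w$ and $\widetilde\w$ as $b\pm y_0$, and those of another pair with the same sum as $b\pm y$. The function $y\mapsto\Gamma(b+y)+\Gamma(b-y)$ is even, and its second derivative has modulus at least $c$. Its values at $y$ and $y_0$ differ by at most $C/Q$, so $\abs{y^2-y_0^2}\le C/Q$. This confines $y$ to two intervals of length at most $CQ^{-1}/(Q^{-1/2}+\abs{y_0})$. For each $y$, the second coordinate is confined to an interval of length $C/Q$. Since $\abs{\w-\widetilde\w}\le C(\abs{y_0}+Q^{-1})$, we obtain for $N\ge Q$
\[
N^{-2}r(\w+\widetilde\w)\le CQ^{-3/2}\big(1+\sqrt Q\,\abs{\w-\widetilde\w}\big)^{-1}.
\]
For $D\ge1$, the pairs with $\sqrt Q\abs{\w-\widetilde\w}\le D$ have mass at most $C\beta D^2$. Hence $\norm f_4^4\le CQ^{-3/2}(\beta D^2+D^{-1})$, and we take $D=\beta^{-1/3}$.
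\end{proof}

\begin{theorem}\label{th:structure}
Let $\Lop$ be admissible, $\frac{2d+2}{d+3}<\alpha_1<2$, $K>0$, and $0<\eta<1$. There is a constant $B$, depending only on these data, with the following property. Let $\alpha_1\le\alpha<2$ and $n\ge1$, let $N$ be large, and let $\Psi$ be an orthonormal basis with
\[
\I(\Psi)\le\I_N^*+K\Big(\frac1\alpha-\frac12\Big).
\]
Then all but at most $\eta N^d$ of its elements $\psi=(\Lop^n)^*\phi$ are
\begin{enumerate}[(i)]
\item localized: $\vol_\alpha(\phi)\le BQ^{(d+1)/2}$;
\item bandpass: $\nu_\psi\{\abs{u-t}\le B/Q\}\ge1-\eta$, where $t=\int u\rmd\nu_\psi$;
\item oriented, if $d=2$: some union of at most $B$ sectors has $\nu_\psi$-mass at least $1-\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $C$ may depend on $\alpha_1$, and $B_1,B_2,\dots$ may also depend on $K$ and $\eta$. Put $\theta_1=2/\alpha_1-1$, so that $\theta\le\theta_1<1/\kappa$.

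We first select the good elements. Lemma \ref{lem:gn} and Jensen's inequality show that, for every unit vector,
\[
E(\psi):=\frac2\theta J(\psi)-\kappa\log Q+C+2\int\log\frac1\chi\rmd\nu_\psi\ge0 .
\]
By Theorem \ref{th:main} and \eqref{eq:chi}, the average of $E(\psi)+\int\log(1/\chi)\rmd\nu_\psi$ over the basis is at most $K+C$. By Markov's inequality, all but at most $\eta N^d$ elements satisfy
\begin{equation}\label{eq:good}
J(\psi)\le\frac\theta2(\kappa\log Q+B_1),\qquad\int\log\frac1\chi\rmd\nu_\psi\le B_1 .
\end{equation}
Fix such an element, and write $\nu=\nu_\psi$ and $W=W_t$. Property (i) follows from \eqref{eq:split}.

For (ii), let $v=-n(u-t)+\frac\theta2\log W$ and $X=Q\abs{u-t}$. By Lemma \ref{lem:interp}(ii) and \eqref{eq:good},
\begin{equation}\label{eq:pair}
\int e^v\rmd\nu=e^{nt}\langle\Top[W^{\theta/2}]\psi,\phi\rangle\le(CQ^{-\kappa})^{\theta/2}e^{J(\psi)}\le1+B_2\theta .
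\end{equation}
The function $\Xi(v)=e^v-1-v$ therefore satisfies
\[
\int\Xi(v)\rmd\nu\le B_2\theta+\frac\theta2\int\log\frac1W\rmd\nu .
\]
Since $\Xi(v)\ge c\min(v^2,\abs v)$ and $\ell^2\ge\theta$, we also have the pointwise bounds
\[
X\le\frac{\abs v}{\sqrt\theta}+\log\frac1W\le1+\frac{C\,\Xi(v)}\theta+\log\frac1W,
\qquad\log\frac1W\le\log\frac1\chi+\kappa\log(1+X).
\]
Integrating, and using the concavity of the logarithm, we find that $\int X\rmd\nu\le B_3+C\log(1+\int X\rmd\nu)$. Consequently
\begin{equation}\label{eq:moments}
\int X\rmd\nu\le B_4,\qquad\int\log\frac1W\rmd\nu\le B_4,
\end{equation}
and (ii) follows from Markov's inequality.

For (iii), we may assume that $Q$ exceeds any fixed constant, since otherwise the total number of sectors is bounded. By \eqref{eq:good} and \eqref{eq:moments}, there is then an $\epsilon>0$, depending only on the data, with $\nu(S_{\epsilon,t})\ge1-\eta/2$. Let $G$ be the part of $S_{\epsilon,t}$ that lies in sectors of $\nu$-mass at most $\beta$. For a number $R>1$, consider the analytic family of vectors
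\[
f_z=\Top\big[(WR^{\mathbf 1_G})^{z\theta_1/2}\big]\psi .
\]
If $\re z=0$, then $\norm{f_z}_2=1$. If $\re z=1$, we estimate the part of $f_z$ with spectrum outside $G$ by Lemma \ref{lem:interp}(ii), and the part with spectrum in $G$ by Lemma \ref{lem:l4}. With $q=\alpha_1'<6$, this gives
\[
\norm{f_z}_q\le\big(C+C_{\epsilon,q}R^{\theta_1/2}\beta^{c_q}\big)Q^{-\kappa\theta_1/2}.
\]
Choose $\beta$, in terms of $R$, so that the second term in parentheses is at most $1$. Interpolation yields $\norm{f_{\theta/\theta_1}}_{\alpha'}\le(CQ^{-\kappa})^{\theta/2}$, with $C$ independent of $R$. Pairing with $\phi$ as in \eqref{eq:pair}, we get
\[
\int e^vR^{\theta\mathbf 1_G/2}\rmd\nu\le e^{B_5\theta/2}.
\]
Jensen's inequality and \eqref{eq:moments} now give $\nu(G)\log R\le B_4+B_5$. We fix $R$ so large that this forces $\nu(G)\le\eta/2$. The sectors of mass greater than $\beta$ then carry mass at least $1-\eta$, and there are at most $1/\beta$ of them.
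\end{proof}

Thus, when $Q$ is large, a typical independent component of a two-dimensional process uses a bounded number of the roughly $\sqrt Q$ available directions.

\section{Discussion and Examples}\label{sec:discussion}

We close by comparing the optimal bases with the classical ones, and by applying the results to specific operators and noises.

\subsection{Comparison with Fourier and wavelet bases}

For the real Fourier basis, $\norm\phi_\infty\le\sqrt2N^{-d/2}\norm\phi_2$, and hence $\I\ge\frac\theta2\log(N^d/2)$. This is unbounded in $N$ for every $\alpha<2$. Wavelet bases fail for the opposite reason: their spectra are too wide.

\begin{proposition}\label{pr:wavelet}
Let $\Psi$ be an orthonormal basis. Suppose that at least $bN^d$ of its elements have orthonormal shifts along a subgroup of $\Z_N^d$ of index at most $M$. Then $\I(\Psi)\ge c_M\,b\,n$ for large $N$, where $c_M>0$ depends only on $\Lop$ and $M$.
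\end{proposition}

\begin{proof}
For such an element, Bessel's inequality gives $\nu_\psi(\{\w\})\le MN^{-d}$. The level sets of $p$ have measure zero, so the distribution of $u$ on the grid converges to a distribution without atoms. Hence there is an $\epsilon_M>0$ such that, for large $N$, $\nu_\psi\{\abs{u-t}\ge\epsilon_M\}\ge1/2$ for all $t$. By \eqref{eq:split} and Jensen's inequality,
\[
J(\psi)\ge\frac n2\log\int e^{-2(u-t)}\rmd\nu_\psi=\frac n2\log\Big(1+\int\Xi(2t-2u)\rmd\nu_\psi\Big)\ge c_Mn .
\]
The other elements have $J(\psi)\ge0$.
\end{proof}

The proposition applies to the finest scale of any orthonormal wavelet basis with a fixed dilation matrix, even if its filters are tuned to $\Lop^n$ and $\alpha$. The mutual information of such a basis grows at least linearly in $n$, while the minimum grows logarithmically. It also stays away from zero as $\alpha\to2$, while the minimum tends to zero. The wavelets of \cite{kuw} are defined on $\R^d$ and are not orthogonal within a scale. Their lattice analogues are subject to Theorem \ref{th:lower} and, after shift-invariant orthonormalization, to Proposition \ref{pr:wavelet}.

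\subsection{Autoregressive, Mat\'ern, and Helmholtz examples}

Let $d=1$ and $\widehat L(\omega)=1-ae^{-i\omega}$ with $0<a\le1$. For $n=1$ this is the periodic version of the model in \cite{padunser}, and $a=1$ corresponds to a L\'evy process. Theorem \ref{th:main} gives, for large $N$,
\[
\I_N^*=\frac{2-\alpha}8\log\frac1{2-\alpha}+O(2-\alpha)\qquad(\alpha\to2).
\]
By Theorem \ref{th:structure}, the passage from wavelets to sinusoids takes place through packets whose length is of order $(2-\alpha)^{-1/2}$.

Next, let $\lambda(\w)=4\sum_i\sin^2(\omega_i/2)$ be the symbol of the negative discrete Laplacian. Its level sets near the origin are strictly convex with positive curvature, and $\mathcal K[F\circ\lambda]=F'(\lambda)^{d+1}\mathcal K[\lambda]$. Hence the symbols $(a^2+\lambda)^{1/2}$ and $a^2-\lambda$ are admissible for all $a\ge0$. The results therefore cover the lattice Mat\'ern operators and fractional Laplacians of every order $n\ge1$, as well as the powers of the Helmholtz operator.

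The curvature condition cannot be dropped. If the symbol depends only on $\omega_1$, we may apply the one-dimensional basis to each line of the lattice, and the upper bound then holds with $1$ in place of $(d+1)/2$.

\subsection{Other heavy-tailed noises}

Stability of the noise gives the exact formula \eqref{eq:mi}, but the growth of the minimum with $n$ depends only on the tail exponent. The next statement covers, for example, Student's $t$ noise with $\alpha$ degrees of freedom.

\begin{proposition}
Fix $1<\alpha<2$. Suppose that the entries of $w$ are independent copies of a symmetric variable $w_0$ with a bounded density, and that $x^\alpha\,\mathbb P(\abs{w_0}>x)$ lies between two positive constants for $x\ge1$. Then, for large $N$,
\[
\I_N^*=\Big(\frac1\alpha-\frac12\Big)\frac{d+1}2\log n+O(1),
\]
where the error is bounded in terms of $\Lop$ and the law of $w_0$.
\end{proposition}

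\begin{proof}
Constants here depend on the law of $w_0$. It suffices to show that $Y=\langle w,\phi\rangle$ has $\abs{h(Y)}\le C$ whenever $\norm\phi_\alpha=1$, for then \eqref{eq:mi} holds up to $CN^d$. Let $\varphi$ be the characteristic function of $w_0$. The hypotheses give $\varphi\in L_2(\R)$, $1-\varphi(\xi)\le C\abs\xi^\alpha$, and $\abs{\varphi(\xi)}\le e^{-c\min(\abs\xi^\alpha,1)}$.

The characteristic function $\varphi_Y$ of $Y$ thus satisfies $1-\varphi_Y(\xi)\le C\abs\xi^\alpha$. Therefore $\mathbb E\abs Y=\frac2\pi\int_0^\infty(1-\varphi_Y(\xi))\xi^{-2}\rmd\xi\le C$, and $h(Y)\le C$.

For the reverse bound, we show that the density of $Y$ is at most $C$. This is clear if some $\abs{\phi(\bm k)}^\alpha\ge1/2$. Otherwise, apply H\"older's inequality to $\int\abs{\varphi_Y}$ with the exponents $r=\abs{\phi(\bm k)}^{-\alpha}\ge2$, over the support of $\phi$. Each factor is controlled by $\int\abs{\varphi(\phi(\bm k)\xi)}^r\rmd\xi=r^{1/\alpha}\int\abs\varphi^r\le C$.
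\end{proof}

Several questions are not settled here. We have not identified the bounded term in \eqref{eq:main}, which matters when $Q$ is small, and we give no matching bounds for $\alpha\le1$. Orientation of all nearly optimal bases is proved only for $d=2$ and $\alpha>6/5$.

\appendix
\renewcommand\thesection{Appendix \Alph{section}}

\section{Oscillatory Integrals}

Proposition \ref{pr:kernel} requires the usual stationary phase bounds with constants that depend polynomially on the data. We include the standard argument (cf.\ \cite[Chapter VIII]{stein}) in order to make this dependence visible.

\begin{proposition}\label{pr:phase}
Let $B\ge2$ and $R>0$. Let $a$ be supported in a ball of radius $2$ in $\R^D$, with derivatives up to order $D+1$ bounded by $1$. Let $\Phi$ be real and smooth on the $B^{-1}$-neighborhood of the support of $a$, with derivatives of orders $2$ to $D+3$ bounded by $B$. Put $I=\int e^{iR\Phi}a$. There is a constant $C$, depending only on $D$, such that
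\begin{enumerate}[(i)]
\item if $\abs{\nabla\Phi}\ge B^{-1}$ on the support of $a$, then $\abs I\le B^C(1+R)^{-D-1}$;
\item if $\abs{\det\nabla^2\Phi}\ge B^{-1}$ on the support of $a$, then $\abs I\le B^CR^{-D/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), integrate by parts $D+1$ times along the field $\nabla\Phi/\abs{\nabla\Phi}^2$, whose derivatives up to order $D+1$ are at most $B^C$. This uses derivatives of $\Phi$ only up to order $D+2$.

For (ii), note that the singular values of $\nabla^2\Phi$ are at least $B^{-C}$. A partition of unity with at most $B^C$ terms reduces us to an amplitude, with derivatives at most $B^C$, that is supported in a ball on which
\[
\abs{\nabla\Phi(\bm x+\bm h)-\nabla\Phi(\bm x)}\ge B^{-C}\abs{\bm h}.
\]
We then write
\[
\abs I^2=\iint e^{iR(\Phi(\bm x+\bm h)-\Phi(\bm x))}a(\bm x+\bm h)a(\bm x)^*\rmd\bm x\rmd\bm h .
\]
Apply (i) to the inner integral, with the phase $(\Phi(\bm x+\bm h)-\Phi(\bm x))/\abs{\bm h}$ and the parameter $R\abs{\bm h}$. This gives $\abs I^2\le B^C\int(1+R\abs{\bm h})^{-D-1}\rmd\bm h\le B^CR^{-D}$.
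\end{proof}

\end{document}
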